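\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\as}{\alpha_s}
\newcommand{\eqn}[1]{Eq.\,(\ref{#1})}
\newcommand{\sct}[1]{Section\,\ref{#1}}
\newcommand{\citere}[1]{Ref.\,\cite{#1}}
\newcommand{\citeres}[1]{Refs.\,\cite{#1}}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\sla}[1]{#1\!\!\!/}
\newcommand{\cH}{{\cal H}}

\begin{document}

\begin{center}
{\Large\bf Resummation of top-mass logarithms\\[0.3cm]
in boosted Higgs production within SMEFT}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}{\large\bf Abstract}\end{center}
\begin{quote}
The Higgs transverse-momentum spectrum constrains the Higgs--gluon contact interaction and the chromomagnetic dipole operator of the top quark. Existing SMEFT analyses combine one-loop dipole amplitudes with Wilson coefficients evolved to a scale of order $p_T$. We show that this procedure misses logarithms of $p_T/m_t$ which are not power suppressed and are of at least the same order as those produced by the running. They originate from collinear $t\bar t$ pairs and from soft top-quark exchange. We factorise the Higgs-plus-jet amplitudes in all partonic channels and resum the leading collinear logarithms, as well as the two highest towers of logarithms in the equal-helicity gluon amplitude. This determines the leading two- and three-loop terms of every dipole amplitude. At a scale of 1\,TeV it resolves a top-mass scheme ambiguity of about $25\%$ in the logarithmic term of the gluon channel. We also derive the input scale at which the correlation of the two Wilson coefficients changes sign, and a leading-order inequality that bounds the dipole coefficient independently of the contact interaction.
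\end{quote}

\section{Introduction}
\label{sec:intro}

A Higgs boson recoiling against a hard jet probes its coupling to gluons at distances shorter than the Compton wavelength of the top quark. The transverse-momentum ($p_T$) spectrum can therefore separate interactions that are degenerate in the inclusive rate \cite{Banfi,Azatov,Grojean}. In the Standard Model Effective Field Theory (SMEFT) the relevant parameters are the top Yukawa modifier $c_t$, the Higgs--gluon contact coupling $c_g$ and the chromomagnetic coefficient $c_{tg}$.

Battaglia, Grazzini, Spira and Wiesemann \cite{BGSW} extracted $c_g$ and $c_{tg}$ from boosted Higgs data, with the coefficients evolved to the Higgs transverse mass at leading-logarithmic (LL) accuracy. They found a narrow allowed region, whose orientation is reversed when the input scale is moved from 125\,GeV to 1\,TeV. The role of the running has been studied further in \citere{MVV}, two-loop running effects have been added in \citere{DGM}, and the complete two-loop renormalisation group equations (RGEs) are now available \cite{BFT}.

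Less is known about the matrix elements. The NLO QCD corrections to Higgs-plus-jet production with full top-mass dependence have been computed in the Standard Model (SM) \cite{JKL} and for arbitrary $c_t$ and $c_g$ \cite{AHKK}, but without the dipole operator. The dipole contribution is known at two loops for $gg\to H$ \cite{DDMV}. For Higgs-plus-jet production it is, to our knowledge, known only at one loop \cite{MVZ,GIS}.

Evolving the coefficients to $\mu\sim p_T$ resums all large logarithms only if the matrix elements are free of them at that scale. The dipole amplitudes are not: they retain logarithms of the top mass at leading power. Their LL series is thus incomplete, however accurately the SMEFT RGEs are solved.

In this paper we resum the missing logarithms. We build on methods developed for $H\to\gamma\gamma$ and $gg\to H$ through a light-quark loop, both diagrammatically \cite{LP,AP} and in soft-collinear effective theory (SCET) \cite{LN,LMNW,LNSW}. Abelian double logarithms in the SM $gg\to Hg$ amplitude were treated in \citere{MP}. The collinear operator and the soft-quark Sudakov function that we need already occur in $gg\to H$, and we do not claim them as new. The new elements are the factorisation of the three-parton dipole amplitudes, the hard coefficients and selection rules that enter it, the reduction of their soft function to that of $gg\to H$, and the resummed amplitudes in Eqs.\,(\ref{eq:main1}) and (\ref{eq:main2}). Our study is analytic. It improves the amplitudes on which the fits are based, but it does not include a new fit.

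\sct{sec:theo} sets the notation and exhibits the one-loop logarithms. The factorisation is derived in \sct{sec:fact}, and its accuracy is discussed in \sct{sec:range}. \sct{sec:results} contains the resummed amplitudes and their consequences for the $c_{tg}$\,--\,$c_g$ plane. We conclude in \sct{sec:concl}. The collinear evolution equation is solved in the appendix.

\section{Theoretical Framework}
\label{sec:theo}

We adopt the conventions of \citeres{BGSW,GIS},
\begin{equation}
{\cal L}\supset \frac{\as}{\pi v}\,c_g\,h\,G^a_{\mu\nu}G^{a,\mu\nu}
-c_t\,\frac{m_t}{v}\,h\,\bar tt
+c_{tg}\,\frac{g_sm_t}{2v^3}\,(v+h)\,G^a_{\mu\nu}\,\bar t\sigma^{\mu\nu}T^at\,,
\label{eq:lag}
\end{equation}
with real coefficients, and consider QCD corrections to amplitudes with one operator insertion. We denote the running top mass by $m(\mu)$ and its value at $\mu=m_t$ by $m$. With $a_s=\as/\pi$, the LL RGEs are \cite{DDMV,BGSW}
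\begin{equation}
\frac{dc_g}{d\ln\mu^2}=\frac{\kappa}{2}\,,\qquad
\frac{d\ln c_{tg}}{d\ln\mu^2}=\frac76\,a_s\,,\qquad
\frac{d\ln m(\mu)}{d\ln\mu^2}=-a_s\,,\qquad
\kappa\equiv c_{tg}\,\frac{m^2(\mu)}{v^2}\,.
\label{eq:rge}
\end{equation}
The coupling obeys $da_s/d\ln\mu^2=-\beta_0a_s^2$. Above the top threshold $N_F=6$ and $\beta_0=7/4$.

All partons are taken as outgoing, with $s=2p_1\cdot p_2$, $t=2p_1\cdot p_3$ and $u=2p_2\cdot p_3$. We study the limit $|s|,|t|,|u|\sim Q^2\gg m^2,m_H^2$, where $Q\sim p_T$, and define
\begin{equation}
L=\ln\frac{Q^2}{m^2}\,,\qquad \ell=\ln\frac{\mu^2}{m^2}\,,\qquad
L_r=\ln\frac{-r-i0}{m^2}\quad (r=s,t,u)\,.
\end{equation}
The amplitude for $Hq(p_1)\bar q(p_2)g(p_3)$ is written as a form factor $C_q$ times the tree-level contact amplitude for $c_g=1$. It covers the $q\bar q$ and $qg$ channels by crossing. For three gluons there are four independent helicity amplitudes, which we normalise as
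\begin{equation}
\sum|{\cal M}|^2\propto\frac{s^4|C_s|^2+t^4|C_t|^2+u^4|C_u|^2+(st+tu+us)^2|C_+|^2}{stu}\,.
\label{eq:msq}
\end{equation}
In $C_s$ gluons 1 and 2 have the same helicity and gluon 3 has the opposite one, and $C_t$, $C_u$ follow by permutation. In $C_+$ all helicities are equal. At leading power the tree-level contact interaction gives $C_q=C_s=c_g$ and $C_+=0$. The term proportional to $c_t$ is suppressed by $m^2/Q^2$. It is restored by the matching described in \sct{sec:amps}.

The exact one-loop dipole amplitudes are given in Eqs.\,(32), (33) and (40) of \citere{GIS}. Keeping the terms of highest degree in $s,t,u$ in the coefficients of the scalar integrals, and using $s+t+u=0$, we obtain
\begin{align}
C_q&=c_g-\frac{\kappa}{16}\,\big[8\ell+6B_s\big]\,,\nonumber\\
s^2C_s&=s^2c_g+\frac{\kappa}{24}\,\big[-12s^2\ell+6su\,B_t+6st\,B_u+3tu\,X\big]\,,\\
-(st+tu+us)\,C_+&=\frac{\kappa}{24}\,\big[tu\,(3T_s-6B_s)+\text{cyclic}\big]\,.\nonumber
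\end{align}
The bubble and triangle functions behave as $B_r\to2-L_r$ and $T_r\to-L_r^2/2$. The scalar box $D_0$ enters through $X=T_t+T_u-T_{m_H^2}+\frac12tuD_0(t,u)$, which has the finite limit $-\frac12[(L_t-L_u)^2+\pi^2]$. Hence
\begin{equation}
C_q=c_g+\kappa\Big(h_q-\frac{\ell}{8}\Big),\quad
C_s=c_g+\kappa\Big(h_s-\frac{\ell}{4}\Big),\quad
C_+=\frac{\kappa}{16}\sum_{r=s,t,u}\omega_r\,\big(L_r^2-4L_r+8\big),
\label{eq:lo}
\end{equation}
where $\omega_s=tu/(st+tu+us)$ and cyclically, so that $\sum_r\omega_r=1$. The functions
\begin{align}
h_q&=\frac38\Big(\ln\frac{-s}{\mu^2}-2\Big)\,,\nonumber\\
h_s&=-\frac12-\frac{1}{4s}\Big(u\ln\frac{-t}{\mu^2}+t\ln\frac{-u}{\mu^2}\Big)
-\frac{tu}{16s^2}\big[(L_t-L_u)^2+\pi^2\big]
\end{align}
do not depend on $m$.

No choice of $\mu$ removes the logarithms from \eqn{eq:lo}. For $\mu=Q$ the running of $c_g$ contributes $\kappa L/2$, and the matrix element cancels one quarter of this in $C_q$ and one half in $C_s$. The double logarithm in $C_+$ is unrelated to the running.

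Beyond this order we define the form factors after dividing by the all-order correction factor of the contact amplitude. For $C_+$ we use the factor of any of the other gluon amplitudes, which differ from each other only by hard corrections without large logarithms. The division removes the infrared poles and the Sudakov logarithms common to all operators.

\section[Factorisation at Large $p_T$]{Factorisation at Large {\boldmath$p_T$}}
\label{sec:fact}

A closed top loop with one dipole vertex needs a second chirality flip. If the Higgs boson is emitted from a Yukawa vertex, both factors of $m$ in $\kappa$ are explicit, and only hard momenta in that loop contribute at leading power. If it is emitted from the dipole vertex, we need the form factor of a local, chirally odd operator to first order in $m/Q$. This is the problem analysed for the operator $\bar tt$ in \citeres{LN,LNSW}, and the same power counting applies.

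Each collinear field beyond one per direction costs a factor $m/Q$, and so does each transverse derivative. Each conversion of an energetic quark into a gluon by the emission of a soft quark costs $(m/Q)^{1/2}$. Since the external partons carry no top flavour, three configurations contribute at first order:
\begin{itemize}
\item[(i)] the top loop is hard and contains one mass insertion;
\item[(ii)] the hard process produces a collinear, chirally odd $t\bar t$ pair in place of one gluon;
\item[(iii)] the hard process produces $t$ and $\bar t$ in place of two gluons, and they convert into these gluons by exchanging a soft top quark.
\end{itemize}
A pair accompanying a light parton in the same direction costs $(m/Q)^2$ and can be dropped. In (ii) the pair is a colour octet, so that soft gluons couple to it as they do to a gluon. Their effect, and the collinear factors of the other legs, cancel in the ratio to the contact amplitude. We thus have
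\begin{equation}
C=c_g(\mu)+\kappa(\mu)\,h(\mu)
-\frac{c_{tg}(\mu)\,m(\mu)}{8v^2}\sum_i\int_0^1dx\,H_i(x,\mu)\,\phi(x,\mu)
+\sum_{i<j}C^{\rm soft}_{ij}\,,
\label{eq:fact}
\end{equation}
where the sums run over the external gluons and the first term starts at ${\cal O}(a_s)$ for $C_+$. The hard coefficients $h$ and $H_i$ have no large logarithms at $\mu=Q$. The function $\phi$ describes the transition of the pair into a gluon, with momentum fractions $x$ and $\bar x=1-x$. Poles $1/x$ or $1/\bar x$ in $H_i$ are the overlap of (ii) with (iii). They are subtracted and assigned to $C^{\rm soft}_{ij}$, as in \citeres{LN,LNSW}.

\subsection{Collinear Top Pairs}
\label{sec:coll}

Let $J^{a,\mu\nu}(x)$ be the current $\bar t\sigma^{\mu\nu}T^at$ built from gauge-invariant collinear fields, with the quark carrying the fraction $x$. For its leading components we define
\begin{equation}
\langle g(P)|J^{a,\mu\nu}(x)|0\rangle
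=-\frac{\phi(x,\mu)}{8\pi^2}\,\langle g(P)|g_sG^{a,\mu\nu}|0\rangle\,.
\label{eq:phi}
\end{equation}
This is the colour-octet analogue of the chirally odd distribution amplitude of the photon \cite{BBK}.

At one loop the Dirac trace reduces to $m\,{\rm tr}(\sigma^{\mu\nu}\sla\epsilon\,\sla P)$, which leaves a scalar bubble at $P^2=0$. Its Feynman parameter is $x$, and its integrand does not depend on $x$. The trace factor 4, the colour factor $1/2$ and the loop factor $1/(16\pi^2)$ then give
\begin{equation}
\phi(x,\mu)=m\,\ell\,.
\label{eq:philo}
\end{equation}
The sign in \eqn{eq:phi} is tied to the convention of \eqn{eq:rge}. Indeed, closing the top loop on the dipole vertex in a constant Higgs field gives $-\kappa\ell\,g_s^2(v+h)^2G^2/(16\pi^2v^2)$. The term linear in $h$ shifts $c_g$ by $-\kappa\ell/2$, which cancels its running.

If the field strength of a given gluon in the contact operator is replaced by the pair, Eqs.\,(\ref{eq:lag}) and (\ref{eq:phi}) amount to the shift $c_g\to c_g-c_{tg}m\int dx\,\phi/(8v^2)$. Here we used that the gluon can be taken from either factor of $G^2$. Such a replacement corresponds to $H_i=1$ in \eqn{eq:fact}.

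We now compute $H_i$ at tree level. In the quark channel there is a single diagram, in which $J^{a,\mu\nu}$ is contracted with the field of the light-quark current. Therefore $H(x)=1$.

In the gluon channel, consider a pair of negative helicity and two gluons $a^-$, $b^+$. The pair couples only to the chiral component $G_{\alpha\beta}$ of the field strength, whose linear term creates negative helicity. We choose the momentum of $a$ as the reference vector of $b$, so that $\epsilon_b^{\alpha\dot\alpha}\propto\lambda_a^\alpha$. The field equation $D^{\alpha\dot\alpha}G_{\alpha\beta}=0$ then gives
\begin{equation}
(p_a+p_b)^{\alpha\dot\alpha}\,\langle a^-b^+|G_{\alpha\beta}|0\rangle
\;\propto\;\epsilon_b^{\alpha\dot\alpha}\lambda_{a\alpha}\lambda_{a\beta}=0\,.
\end{equation}
Since $(p_a+p_b)^2\neq0$, the diagrams in which both gluons come from the field strength add up to zero.

In the remaining diagrams $a$ comes from the field strength and $b$ from a quark line. Emission from the quark replaces the spinor product $\ang{Pa}$ by
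\begin{equation}
\frac{\langle P|\,\sla\epsilon_b\,(x\sla P+\sla p_b)\,|a\rangle}{2x\,P\cdot p_b}
=\frac{\sqrt2\,\ang{Pa}}{\ang{ab}\ang{Pb}}\;\ang{Pa}\,.
\end{equation}
This is exactly the eikonal factor, and $x$ has dropped out. The antiquark gives the same factor, and the two colour charges add up to that of a gluon. The contact amplitude $\ang{Pa}^3/(\ang{ab}\ang{bP})$ \cite{DGK} is obtained from the two-gluon amplitude $\ang{Pa}^2$ with the same eikonal factor. Hence $H(x)=1$ again.\footnote{Related helicity amplitudes with a dipole insertion were studied in \citere{LarPes}.}

A pair replacing the positive-helicity gluon couples instead to $G_{\dot\alpha\dot\beta}$. This component vanishes for a field made of negative-helicity gluons only, so that $H(x)=0$. In summary,
\begin{equation}
\sum_iH_i(x,Q)=n+{\cal O}(a_s)\,,\qquad n=1\ \text{for}\ C_q\,,\qquad n=2\ \text{for}\ C_s\,.
\label{eq:n}
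\end{equation}
Together with \eqn{eq:philo} this yields $-n\kappa\ell/8$. Both mass logarithms in $C_q$ and $C_s$ of \eqn{eq:lo} are thereby reproduced without using the full one-loop amplitudes.

At LL accuracy only the integral $F(Q)=\int_0^1dx\,\phi(x,Q)$ is needed. We show in Appendix\,\ref{sec:app} that
\begin{equation}
F(Q)=\int_{m^2}^{Q^2}\frac{dk^2}{k^2}\;m(k)\,
W\!\left(\frac{1}{4\beta_0}\ln\frac{\as(k)}{\as(Q)}\right),
\label{eq:F}
\end{equation}
with $W$ given to all orders by \eqn{eq:W}. It can be written as
\begin{equation}
W(\sigma)=e^{3C_F\sigma}\,\frac{\Gamma^2(1-\eta)}{\Gamma(2-2\eta)}\,\big[1+\delta(\sigma)\big]\,,
\qquad \eta=2(C_A-C_F)\,\sigma\,.
\label{eq:Wclosed}
\end{equation}
The remainder $\delta$ vanishes in the large-$N_c$ limit. For $N_c=3$ it is $-\frac59(4-\frac{\pi^2}{3})\sigma^2+{\cal O}(\sigma^3)$, or a few times $10^{-4}$ at $Q=1$\,TeV.

\subsection{Soft Top Exchange}
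\label{sec:soft}

Configuration (iii) requires two external gluons and is absent from $C_q$. In the gluon channel the dipole vertex creates $t$ and $\bar t$ with equal helicities. At leading power each converts into a gluon whose helicity has the same sign, by conservation of angular momentum along its direction. A contribution to $C_s$ therefore needs the massless hard amplitude for $t^-(p_1)\,\bar t^-(p_2)\,g^+(p_3)$.

This amplitude vanishes at tree level, because $\bar u_1\sla\epsilon_3\sla p_3v_2=0$ for these helicities. It also vanishes at one loop. If the external gluon comes from the linear term of the field strength, the loop corrects the massless tensor current and multiplies the tree structure. In all other graphs that are not scaleless one quark is a spectator, so that the loop depends on $t$ alone or on $u$ alone. By Lorentz invariance and dimensional analysis their sum in $4-2\varepsilon$ dimensions is
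\begin{equation}
\big[b_1(-t)^{-\varepsilon}\,\epsilon_3\cdot p_1+b_2(-u)^{-\varepsilon}\,\epsilon_3\cdot p_2\big]\,\bar u_1v_2\,,
\end{equation}
with constant $b_1$ and $b_2$. The Ward identity holds for all $t$ and $u$ only if $b_1=b_2=0$. Soft exchange thus enters $C_s$ no earlier than at three loops, with at most two powers of $L$ at that order.

For $C_+$ the hard amplitude is $\ang{13}\ang{23}$ at tree level. Soft exchange between legs 1 and 2 produces the term $\omega_sL_s^2$ of \eqn{eq:lo}. To all orders it is a hard coefficient times the convolution of two radiative jet functions with a soft-quark function. We now show that, after division by the contact amplitude, each ingredient agrees with its counterpart in $gg\to H$ to the required accuracy.

The jet functions involve one direction each and are universal. The hard amplitudes obey \cite{BN}
\begin{equation}
\frac{d\ln {\cal M}_{\rm hard}}{d\ln\mu}
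=-a_s\sum_{i<j}{\bf T}_i\cdot{\bf T}_j\,\ln\frac{-2p_i\cdot p_j}{\mu^2}+\sum_i\gamma^i\,,
\label{eq:hard}
\end{equation}
with $\gamma^q=-\frac34C_Fa_s$ and $\gamma^g=-\beta_0a_s$. For both $t\bar tg$ and $ggg$ one has ${\bf T}_1\cdot{\bf T}_3={\bf T}_2\cdot{\bf T}_3=-C_A/2$. The ratio of the two amplitudes therefore has the anomalous dimension $(C_F-C_A)\,a_s\ln(-s/\mu^2)+2\gamma^q-2\gamma^g$, which is also that of the ratio of $H\to t\bar t$ to $H\to gg$.

The soft function contains fundamental Wilson lines $F_1$, $F_2$ of finite length, joined by the soft quark and continued to infinity by adjoint lines $A_1$, $A_2$. The new element is the adjoint line $A_3$, which changes the colour trace from ${\rm tr}(T^{a_1}T^{a_2})$ to ${\rm tr}(T^{a_1}T^{a_3}T^{a_2})$. From $T^bT^aT^b=(C_F-C_A/2)T^a$ and $f^{abc}\,{\rm tr}(T^dT^bT^eT^c)=0$ we find the following weights for one-gluon exchange:
\begin{equation}
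\begin{array}{c|ccccc}
 & F_1F_2 & F_1A_2,\ A_1F_2 & A_1A_2 & A_3F_i,\ A_3A_i & A_3\,\text{--\,soft quark}\\ \hline
\text{two legs} & C_F & C_A/2 & C_A & - & -\\
\text{three legs} & C_F-C_A/2 & 0 & C_A/2 & C_A/2 & 0
\end{array}
\end{equation}
The self-energy of the soft quark and its exchanges with lines 1 and 2 are unchanged.

All exchanges between directions 1 and 2 are shifted by the same amount. Line 3 couples with equal strength to both parts of each of the other lines, and it does not couple to the soft quark. The difference between the two soft functions thus consists of exchanges between complete semi-infinite light-like lines. These are scaleless, and they also occur in the contact amplitude. The normalised one-loop soft functions are therefore equal.

At higher orders the third line could induce logarithms of the rapidity $Y$ of the soft quark. They would be generated by evolution among three directions, where the colour correlators are numbers and no colour mixing occurs. By the result just obtained the one-loop kernel of this evolution vanishes. Such terms can only start at relative order $a_s^2Y^2$, which is beyond our accuracy.

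We can hence use the resummed soft term of $gg\to H$ \cite{LP,AP,LMNW}, with the Yukawa coupling replaced by $c_{tg}(Q)m(Q)$. According to Eq.\,(12) of \citere{LMNW}, the two highest towers are obtained by multiplying $m\,L_s^2$ by $G(L_s)$. In our notation
\begin{equation}
G(L)=\sum_{j=0}^\infty\frac{2\,j!\,\rho^j}{(2j+2)!}
\left[1+\frac34C_Fa_sL\,\frac{2j+1}{2j+3}
+\frac{\beta_0a_sL\,\rho}{2}\,\frac{(j+1)^2}{(2j+3)(2j+5)}\right],
\label{eq:G}
\end{equation}
where $\rho=\frac12(C_A-C_F)\,a_sL^2$ and $a_s=a_s(Q)$. The subtracted collinear term is of order $a_s^kL^{k+1}$. It affects these two towers only for $k=0$, where it is known from \eqn{eq:lo}.

\section{Validity Range of the Resummation}
\label{sec:range}

We count orders relative to the one-loop dipole amplitude, so that $a_s^k$ corresponds to $k+1$ loops. The analysis of \sct{sec:fact} determines the following terms.
\begin{itemize}
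\item In $C_q$ it gives all leading logarithms $a_s^kL^{k+1}$.
\item In $C_s$ it gives all terms $a_s^kL^{k+1}$ of hard or collinear origin. Soft exchange may add terms of order $a_s^kL^{2k-2}$ with $k\ge2$, so that the highest logarithm is complete through three loops.
\item In $C_+$ it gives all terms $a_s^kL^{2k+2}$ and $a_s^kL^{2k+1}$.
\end{itemize}

The factorisation rests on SCET power counting, in the same way as that of \citeres{LN,LNSW}. It has been checked above against the one-loop amplitudes, and the collinear kernel is checked in the appendix against known results. No direct two-loop calculation of the dipole amplitudes is available for comparison.

Our results beyond one loop refer to virtual amplitudes. Radiation with relative transverse momentum well below $m_t$ does not resolve the top loop and factorises in the same way for all operators. The form factors therefore also determine the dependence on the Wilson coefficients of a one-jet cross section in which harder radiation is vetoed. The inclusive spectrum receives further mass logarithms from harder real emissions, which we have not computed.

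\section{Results}
\label{sec:results}

\subsection{Resummed Amplitudes}
\label{sec:amps}

Setting $\mu=Q$ in \eqn{eq:fact} and using Eqs.\,(\ref{eq:n}), (\ref{eq:F}) and (\ref{eq:G}), we obtain our main result,
\begin{align}
C_{q,s}&=c_g(Q)+\kappa(Q)\,h_{q,s}(Q)-\frac{n}{8v^2}\,c_{tg}(Q)\,m(Q)\,F(Q)\,,
\label{eq:main1}\\
C_+&=\frac{c_{tg}(Q)\,m(Q)\,m}{16v^2}\sum_{r=s,t,u}\omega_r\big[L_r^2\,G(L_r)-4L_r+8\big]
+\frac{N_F-N_c}{12}\,a_s\,c_g(Q)\,,
\label{eq:main2}
\end{align}
with $n=1$ for $C_q$ and $n=2$ for $C_s$. The last term of \eqn{eq:main2} is the known one-loop amplitude of the contact operator for $m_H\to0$ \cite{Schmidt}.

To display the two- and three-loop terms we express \eqn{eq:main1} through the parameters at $\mu=m$. With $\xi=a_s(m)L$, and omitting the non-logarithmic term, we have
\begin{equation}
C_{q,s}=c_g(m)+\frac{\kappa(m)L}{2}\,N_{q,s}\,,\qquad
N_{q,s}=U_{\rm RG}-\frac n4\,U_{\rm coll}\,,
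\label{eq:N}
\end{equation}
where, as shown in the appendix,
\begin{equation}
U_{\rm RG}=1-\frac{5}{12}\,\xi+\frac{155}{432}\,\xi^2+\dots\,,\qquad
U_{\rm coll}=1+\xi+\frac{29-15\pi^2}{432}\,\xi^2+\dots\,.
\label{eq:U}
\end{equation}
The series $U_{\rm RG}$ is the running of $c_g$ included in \citere{BGSW}, here with six flavours. The series $U_{\rm coll}$ is new. It is of the same logarithmic order, and in the gluon channel its two-loop term exceeds that of $U_{\rm RG}$. For the equal-helicity amplitude the expansion is
\begin{equation}
L^2G(L)=L^2+a_s\Big(\frac{5}{72}L^4+\frac13L^3\Big)
+a_s^2\Big(\frac{5}{1296}L^6+\frac{13}{144}L^5\Big)+\dots\,.
\end{equation}

Power corrections are important at the LHC, not least because the SM amplitude is one of them. They are retained at one loop by additive matching. One evaluates the exact amplitudes of \citere{GIS} with the mass $m$ and the coefficients at $\mu=Q$, and substitutes
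\begin{equation}
c_g(Q)\;\to\;c_g(Q)-\frac{n}{8v^2}\,c_{tg}(Q)\,\big[m(Q)F(Q)-m^2L\big]
\end{equation}
in $C_q$ and $C_{s,t,u}$. To $C_+$ one adds the difference between \eqn{eq:main2} and its one-loop limit in \eqn{eq:lo}.

\subsection{Comparison with RG-Improved One-Loop Predictions}

In a one-loop calculation with running coefficients the mass factor in $\kappa$ is ambiguous. It may be taken as $m^2$, $m\,m(Q)$ or $m^2(Q)$, which amounts to $U_{\rm coll}=1+u_1\xi+\dots$ with $u_1=7/6$, $1/6$ or $-5/6$. None of these agrees with the value $u_1=1$ in \eqn{eq:U}. For general colour factors the correct expression is
\begin{equation}
m(Q)F(Q)=m^2L\,\Big[1+\frac{2C_A-5C_F}{4}\,a_sL+\dots\Big]\,,
\end{equation}
and the term proportional to $C_A$ cannot come from the running mass.

\begin{table}[t]
\begin{center}
\begin{tabular}{|l|c|c|c|c|}
\hline
 & $u_1$ & $N_q$ & $N_s$ & $N_+$\\
\hline
one loop, no running & -- & 0.750 & 0.500 & 1\\
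running coefficients, $m^2$ & $7/6$ & 0.670 & 0.386 & 1.136\\
running coefficients, $m\,m(Q)$ & $1/6$ & 0.700 & 0.445 & 1.018\\
running coefficients, $m^2(Q)$ & $-5/6$ & 0.726 & 0.498 & 0.913\\
\hline
resummed & $1$ & 0.675 & 0.396 & 1.081\\
\hline
\end{tabular}
\end{center}
\caption{\label{tab:num} Coefficients of the leading logarithms for $Q=1$\,TeV, $m=172.5$\,GeV and $\as(m)=0.108$, i.e.\ $L=3.515$ and $\xi=0.121$. $N_q$ and $N_s$ are defined in \eqn{eq:N}, and $N_+$ is the coefficient of $\kappa(m)L^2/16$ in $C_+$ for $L_r=L$.}
\end{table}

Table\,\ref{tab:num} evaluates these formulae at $Q=1$\,TeV. The three prescriptions differ by about $25\%$ in $N_s$ and $20\%$ in $N_+$, and the resummation fixes the logarithms responsible for this spread. In $C_q$ and $C_s$ the fixed-mass prescription is close to the resummed result, because $2C_A-5C_F=-2/3$ happens to be small. It should be preferred in one-loop analyses. The fully running mass overestimates $N_s$ by $26\%$ and underestimates $N_+$ by $16\%$.

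\subsection[Correlation of $c_g$ and $c_{tg}$]{Correlation of {\boldmath$c_g$} and {\boldmath$c_{tg}$}}

Let $d\sigma_0$ be the LO spectrum of the contact operator alone with $c_g=1$, and let $f=d\sigma_0^{gg}/d\sigma_0$ be the fraction of it due to the $gg$ channel. The leading logarithms do not depend on the scattering angle, and $(st+tu+us)^2=\frac12(s^4+t^4+u^4)$. To this accuracy, and at leading power, \eqn{eq:msq} gives the LO spectrum as
\begin{equation}
\frac{d\sigma}{d\sigma_0}=(1-f)\,C_q^2+f\,C_s^2+\frac f2\,C_+^2\,.
\label{eq:quad}
\end{equation}
The three form factors vanish on three different lines of the $c_{tg}$\,--\,$c_g$ plane, so that there is no flat direction.

We insert \eqn{eq:lo} with the coefficients at an input scale $\mu_0$ and minimise with respect to $c_g$. The least constrained direction is
\begin{equation}
c_g(\mu_0)=-\frac{\kappa}{2}\,\ln\frac{\mu_*^2}{\mu_0^2}\,,\qquad
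\mu_*\sim m\,\Big(\frac{p_T}{m}\Big)^{(3-f)/4}\,.
\end{equation}
The coefficients are anti-correlated for $\mu_0<\mu_*$ and correlated for $\mu_0>\mu_*$, in agreement with the reversal found in \citere{BGSW}. The running alone would suggest $\mu_*\sim p_T$. The collinear logarithms lower the exponent to a value between $1/2$ and $3/4$.

The amplitude $C_+$ limits the extent of the allowed region along this direction. It is particularly clean, since the LO contributions of $c_g$ and $c_t$ to it are suppressed by four powers of $Q$ \cite{GIS}. It can be bounded at every scattering angle, including its subleading terms.

We set $t=-ys$, $u=-\bar ys$ and $\bar y=1-y$, so that $p_T^2=y\bar ys$, and define
\begin{equation}
\lambda=\ln\frac{p_T^2}{m^2}-2\,,\qquad l_1=-\ln\bar y\ge0\,,\qquad l_2=-\ln y\ge0\,.
\end{equation}
For $r=t,u,s$ the quantity $L_r-2$ equals $\lambda+l_1$, $\lambda+l_2$ and $\lambda+l_1+l_2-i\pi$. The corresponding weights $\omega_r$ are $\bar y$, $y$ and $-y\bar y$, each divided by $1-y\bar y$. \eqn{eq:lo} then gives
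\begin{equation}
\frac{16}{\kappa}\,{\rm Re}\,C_+=\lambda^2+4+
\frac{2\lambda\,(\bar y^2l_1+y^2l_2)+(\bar yl_1-yl_2)^2+\pi^2y\bar y}{1-y\bar y}\,.
\end{equation}
The last term is non-negative for $\lambda\ge0$, that is for $p_T\ge e\,m\simeq470$\,GeV. We drop the other, non-negative, contributions to the cross section and integrate over any non-negative parton luminosities. This yields
\begin{equation}
|c_{tg}|\le\frac{16\sqrt2\,v^2/m^2}{\big[\ln(p_T^2/m^2)-2\big]^2+4}
\left(\frac{d\sigma/dp_T}{d\sigma_0^{gg}/dp_T}\right)^{1/2},
\label{eq:bound}
\end{equation}
at LO and up to power corrections. An upper limit on the gluon-fusion rate at a single large $p_T$ thus bounds $c_{tg}$ independently of $c_g$ and $c_t$. Since $C_+$ does not interfere with the SM amplitude at this accuracy, the constraint is lost in a fit that keeps only linear terms.

\section{Conclusions}
\label{sec:concl}

We have studied the chromomagnetic contribution to Higgs-plus-jet production for $p_T\gg m_t$. The running of the Wilson coefficients accounts for only part of its leading logarithms. The rest comes from the transition of collinear $t\bar t$ pairs into gluons and from soft top exchange.

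The collinear logarithms are described by one function, which enters once in the quark channels and twice in the mixed-helicity gluon amplitudes. The two highest towers in the equal-helicity amplitude are those of $gg\to H$ through a light quark, since the third gluon drops out at this accuracy. Eqs.\,(\ref{eq:main1}) and (\ref{eq:main2}) give the leading two- and three-loop terms of all dipole amplitudes, and they can be matched to existing one-loop implementations.

The same structure determines the scale at which $c_g$ and $c_{tg}$ decorrelate, and it leads to the bound in \eqn{eq:bound}. A fit of the inclusive spectrum at the logarithmic accuracy reached here will also require the mass logarithms of hard real radiation.

\appendix

\section{Evolution of the Top-Pair Distribution Amplitude}
\label{sec:app}

The current in \eqn{eq:phi} is the one contained in the operator $O_2$ of \citere{LNSW}, where its renormalisation is discussed. We rebuild the kernel here in our conventions. The evolution equation is
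\begin{equation}
\frac{d\phi}{d\ln\mu^2}=m(\mu)-\frac{a_s}{4}\,\cH\,\phi\,,
\label{eq:evol}
\end{equation}
where the inhomogeneous term follows from \eqn{eq:philo}.

For two quark fields in one direction, the one-loop anomalous dimension consists of the terms of \eqn{eq:hard} for partons in different directions and of an exchange kernel proportional to ${\bf T}_t\cdot{\bf T}_{\bar t}$ \cite{BGSzW}. There is no annihilation term for a chirally odd pair. For a colour singlet the result must be the known kernel $C_F(K-3)$ of a chirally odd distribution amplitude \cite{LB,BBK}, with
\begin{equation}
(K\psi)(x)=2\int_0^1dy\,\Big[\frac xy\,\theta(y-x)+\frac{\bar x}{\bar y}\,\theta(x-y)\Big]
\frac{\psi(x)-\psi(y)}{|x-y|}-2\ln(x\bar x)\,\psi(x)\,.
\end{equation}
The constant $-3C_F$ is the contribution of $2\gamma^q$.

For an octet the coefficient of $K$ becomes $-{\bf T}_t\cdot{\bf T}_{\bar t}=C_F-C_A/2$. The dipoles connecting the quark to the other partons have the total weight ${\bf T}_t\cdot({\bf T}_t+{\bf T}_{\bar t})=C_A/2$, and their invariants are rescaled by $x$. The same holds for the antiquark with $\bar x$. Relative to a gluon of momentum $P$ this adds $C_A\ln(x\bar x)$ to $\cH$. Finally, $\gamma^g$ cancels against the running of $g_s$ in \eqn{eq:phi}. Therefore
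\begin{equation}
\cH=\cH_0-3C_F\,,\qquad \cH_0=\Big(C_F-\frac{C_A}{2}\Big)K+C_A\,z\,,\qquad z=\ln(x\bar x)\,.
\label{eq:kernel}
\end{equation}

Since $\phi(x,m)$ contains no logarithm, it can be set to zero at LL accuracy. Integrating \eqn{eq:evol} then gives \eqn{eq:F}, with
\begin{equation}
W(\sigma)=e^{3C_F\sigma}\sum_{j=0}^\infty\frac{(-\sigma)^j}{j!}\int_0^1dx\,\big(\cH_0^{\,j}\,1\big)(x)\,.
\label{eq:W}
\end{equation}
Each term is finite, because $\cH_0$ generates only powers of logarithms at the endpoints. At large $N_c$ the coefficient of $K$ drops out, and the sum becomes $\int dx\,(x\bar x)^{-\eta}$. This is \eqn{eq:Wclosed} with $\delta=0$.

For finite $N_c$ we use $K1=-2z$ and $\int dx\,K\psi=4\int dx\,\psi$, together with $\int dx\,z=-2$ and $\int dx\,z^2=8-\pi^2/3$. These give $\cH_01=2(C_A-C_F)z$ and
\begin{align}
\int_0^1 dx\,\cH_01&=-4(C_A-C_F)\,,\nonumber\\
\int_0^1 dx\,\cH_0^21&=16(C_A-C_F)^2+2C_A(C_A-C_F)\Big(4-\frac{\pi^2}{3}\Big)\,,
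\end{align}
so that
\begin{equation}
\ln W=(4C_A-C_F)\,\sigma+C_A(C_A-C_F)\Big(4-\frac{\pi^2}{3}\Big)\sigma^2+{\cal O}(\sigma^3)\,.
\label{eq:lnW}
\end{equation}
The logarithm of the ratio of $\Gamma$ functions in \eqn{eq:Wclosed} is $2\eta+\frac12(4-\frac{\pi^2}{3})\eta^2+\dots$, and comparison with \eqn{eq:lnW} yields the value of $\delta$ quoted in \sct{sec:coll}.

To obtain \eqn{eq:U} we define $S_\ell=\beta_0^{-1}\ln[1+\beta_0a_s(m)\ell]$. The solutions of \eqn{eq:rge} are $m(\mu)=m\,e^{-S_\ell}$ and $c_{tg}(\mu)=c_{tg}(m)\,e^{7S_\ell/6}$, and hence
\begin{equation}
U_{\rm RG}=\frac1L\int_0^Ld\ell\;e^{-5S_\ell/6}\,,\qquad
U_{\rm coll}=\frac1L\int_0^Ld\ell\;e^{S_L/6-S_\ell}\;W\Big(\frac{S_L-S_\ell}{4}\Big)\,.
\end{equation}
By \eqn{eq:lnW} the logarithm of the second integrand is
\begin{equation}
\frac{17}{6}S_L-\frac{11}{3}S_\ell+\frac{5}{16}\Big(4-\frac{\pi^2}{3}\Big)(S_L-S_\ell)^2+\dots\,.
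\end{equation}
The coefficient of $\xi$ in $U_{\rm coll}$ is thus 1, and that of $\xi^2$ is $\frac{229}{216}-\frac{29}{36}\beta_0+\frac{5}{48}(4-\frac{\pi^2}{3})$. Setting $\beta_0=7/4$ gives \eqn{eq:U}.

The kernel can be checked in two ways. For $C_A=0$, \eqn{eq:kernel} implies $W=e^{-C_F\sigma}$ to all orders. This is the evolution of the local tensor current, as it must be in an abelian theory. For general $C_A$, one iteration of \eqn{eq:evol} gives
\begin{equation}
\phi=m(\mu)\,\Big\{\ell+\frac{a_s}{4}\big[(C_F-C_A)\ln(x\bar x)+3C_F\big]\,\ell^2+\dots\Big\}\,.
\label{eq:twoloop}
\end{equation}
For $x\to0$ the highest logarithms must also follow from $\int_{m^2}^{\mu^2}\frac{dw}{w}\,{\cal J}(w/x)\,{\cal S}(w)$, where ${\cal J}$ and ${\cal S}$ are the radiative jet function and the soft-quark function. Their logarithmic one-loop terms are \cite{LNSW}
\begin{align}
{\cal J}(w)&=1+\frac{a_s}{4}\,(C_F-C_A)\ln^2\frac{w}{\mu^2}\,,\nonumber\\
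{\cal S}(w)&=m(\mu)\,\Big\{1-\frac{a_s}{4}\Big[(C_F-C_A)\ln^2\frac{w}{\mu^2}+6C_F\ln\frac{w}{\mu^2}\Big]\Big\}\,.
\end{align}
The coefficient of $m(\mu)\,a_s\ell^2/4$ in the integral is $(C_F-C_A)\ln x+3C_F$, in agreement with \eqn{eq:twoloop}.

\end{document}
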